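\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Oms}{\overline{\Omega}}
\newcommand{\lam}{\lambda}
\newcommand{\lams}{\overline{\lambda}}
\newcommand{\lamso}{\underline{\lambda}}
\newcommand{\M}{\mathcal{M}^+}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Principal Neumann eigenvalues]{A short construction of the principal
eigenvalues of Isaacs operators with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Isaacs operators, Neumann and Robin conditions, principal eigenvalues,
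Maximum Principle, viscosity solutions.}

\begin{abstract}
We give a short proof of Patrizi's theorem on the two principal eigenvalues of a
homogeneous, uniformly elliptic, non-convex operator with Neumann boundary
conditions in a bounded $C^2$ domain. The eigenpairs come from a single limit in
the equation $F[u]+\eps u\log u=0$, and two of the original hypotheses are not
needed. We also correct the regularity statement: the eigenfunctions are always
log-Lipschitz, they are Lipschitz if the boundary coefficients are Dini
continuous, and they may fail to be Lipschitz if these are only continuous.
\end{abstract}

\maketitle

\section{Introduction}

A linear elliptic operator in non-divergence form has no Rayleigh quotient.
Berestycki, Nirenberg and Varadhan \cite{bnv} studied its principal eigenvalue
through positive supersolutions, and showed that it is the threshold for the
maximum principle. Positively homogeneous nonlinear operators have two such
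thresholds, one for each sign. For the Dirichlet problem they were obtained by
Lions \cite{l} for Bellman operators, by Quaas and Sirakov \cite{qs} for convex
operators, by Birindelli and Demengel \cite{bd} for singular and degenerate ones,
and by Ishii and Yoshimura \cite{iy} for non-convex ones, such as
\[
\sup_{\alpha}\inf_{\beta}\{-\tr(A_{\alpha,\beta}(x)D^2u)
+b_{\alpha,\beta}(x)\cdot Du+c_{\alpha,\beta}(x)u\}.
\]
Armstrong \cite{a} later simplified the non-convex theory.

The Neumann problem for these operators was treated by Patrizi \cite{p}. In a
bounded $C^2$ domain $\Om$ with exterior normal $n$, consider
\begin{equation}\label{eig}
\begin{cases}
F(x,u,Du,D^2u)=\lam u & \text{in }\Om\\
B(x,u,Du):=f(x,u)+\langle Du,n(x)\rangle=0 & \text{on }\partial\Om,
\end{cases}
\end{equation}
and define, with inequalities in the viscosity sense,
\begin{align*}
\lams&:=\sup\{\lam\;|\;\text{\eqref{eig} has a bounded supersolution $v>0$ on }\Oms\},\\
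\lamso&:=\sup\{\lam\;|\;\text{\eqref{eig} has a bounded subsolution $u<0$ on }\Oms\}.
\end{align*}
The main result of \cite{p} is that $\lams$ and $\lamso$ are simple eigenvalues,
with a positive and a negative eigenfunction respectively, and that they are the
thresholds for the maximum and the minimum principle (Theorems 4.5 and 6.6 and
Propositions 7.1 and 7.4 there; numbers refer to the arXiv version). Our purpose
is to prove this result, Theorem \ref{main} below, in a simpler way.

The proof in \cite{p}, like the later one of Birindelli and Patrizi \cite{bp},
follows \cite{bd}. One solves a coercive problem, iterates its solution operator,
bounds the iterates by a blow-up argument when $\lam<\lams$, and performs a second
blow-up as $\lam\uparrow\lams$. The other route we know applies the
Leray--Schauder alternative \cite{a} or a nonlinear Krein--Rutman theorem
\cite{m,abk} to a compact solution operator. Our construction uses no solution
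operator, blow-up or fixed point theorem. We solve
\[
F(x,u,Du,D^2u)+\eps u\log u=0
\]
between two explicit barriers, normalize, and let $\eps\to0$. In the variable
$\log u$ this is the vanishing discount method of homogenization and
risk-sensitive control \cite{lpv,fm}. The limit is a positive eigenfunction, and
one comparison with it yields all the stated properties of $\lams$.

Two facts about the equation are needed, and both are proved here from the basic
tools of \cite{cil}. The first is the strong comparison principle. In \cite{p}
its interior part, and a lemma comparing right-hand sides, are quoted from
\cite{iy}. We get both, together with the boundary part, from one doubling of
variables. The second is an estimate of the modulus of continuity up to the
boundary, which is the longest argument in \cite{p} and \cite{bp}. We use the
method of Ishii and Lions \cite{il}, but only to compare the scales $r$ and $2r$.
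The boundary is then handled by an additive term with bounded Hessian, and the
matrix computations reduce to testing one inequality on two kinds of vectors.
For other boundary estimates, none of which we use, see \cite{bdl,ms,lz,bsr}.

We do not need the hypotheses (F4) and (f3) of \cite{p}. On the other hand, one
assertion of \cite{p} has to be amended. Theorems 5.1 and 6.6 there state that
solutions and eigenfunctions are Lipschitz on $\Oms$ when $f$ is merely
continuous, and this is false already for the Laplacian with a potential in a
disc. We prove a log-Lipschitz bound for every continuous $f$, and the Lipschitz
bound when $f$ is Dini continuous in $x$. This covers $f\equiv0$ and all
H\"older continuous Robin coefficients.

Section 2 lists the hypotheses and the results we quote. Sections 3 and 4 are
devoted to comparison, and Section 5 to regularity. The main theorem is proved in
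Section 6, where we also recover the solvability of the inhomogeneous problem.
In Section 7 we deduce that the eigenvalues are isolated. Section 8 contains the
eigenfunction that is not Lipschitz.

\section{Assumptions}

Let $S(N)$ denote the symmetric $N\times N$ matrices, with the operator norm. Fix
$0<a\le A$ and let $\M(X)=\max\{\tr(PX)\,|\,aI\le P\le AI\}$ be Pucci's maximal
operator. It is subadditive, $\M(X)\le NA\|X\|$, and $\M(X)=a\tr X$ if $X\le0$.

Throughout, $F$ is continuous on $\Oms\times\R\times\R^N\times S(N)$, and the
following hypotheses of \cite{p} are in force.
\begin{itemize}
\item[(F1)] $F(x,tr,tp,tX)=tF(x,r,p,X)$ for $t\ge0$.
\item[(F2)] There are $b,c>0$ such that
\[F(x,r,p,X)-F(x,s,q,Y)\le\M(Y-X)+b|p-q|+c|r-s|.\]
\item[(F3)] For each $T>0$ there is a continuous function $\omega_T$ on
$[0,\infty)$, with $\omega_T(0)=0$, such that
\[F(y,r,p,Y)-F(x,r,p,X)\le\omega_T\big(\zeta|x-y|^2+|x-y|(|p|+1)\big)\]
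whenever $|r|\le T$, $\zeta>0$ and
\begin{equation}\label{mat}
-3\zeta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le
3\zeta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
\item[(f1)] $f$ is continuous on $\partial\Om\times\R$.
\item[(f2)] $f(x,tr)=tf(x,r)$ for $t\ge0$.
\end{itemize}
With $\gamma:=\max|f(\cdot,\pm1)|$, condition (f2) gives
$|f(x,r)-f(x,s)|\le\gamma|r-s|$.

The set $\Om$ is bounded, connected, open and of class $C^2$. Hence it has an
interior tangent ball at each boundary point, and for some $\kappa>0$
\begin{equation}\label{ext}
\langle n(x),y-x\rangle\le\kappa|x-y|^2\qquad(x\in\partial\Om,\ y\in\Oms).
\end{equation}
We fix a compactly supported $d\in C^2(\R^N)$, non-negative on $\Oms$, which is
the signed distance near $\partial\Om$. Thus $d=0$ and $Dd=-n$ on $\partial\Om$.

Let $G$ be continuous on $\Oms\times\R$. We write $F[u]\le G(x,u)$ when $u$ is a
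viscosity subsolution of
\begin{equation}\label{bvp}
F(x,u,Du,D^2u)=G(x,u)\ \text{ in }\Om,\qquad B(x,u,Du)=0\ \text{ on }\partial\Om,
\end{equation}
so \emph{the notation includes the boundary condition}. It means that $u$ is upper
semicontinuous on $\Oms$ and that, for $x\in\Oms$ and $(p,X)$ in the closed semijet
$\overline J^{2,+}u(x)$ relative to $\Oms$,
\[
F(x,u(x),p,X)\le G(x,u(x)),\quad\text{or}\quad x\in\partial\Om\ \text{ and }\ B(x,u(x),p)\le0 .
\]
Supersolutions, $F[v]\ge G(x,v)$, are defined symmetrically, and a solution,
$F[u]=G(x,u)$, is both. Classical sub and supersolutions are viscosity ones. By
(F1) and (f2), these inequalities may be multiplied by positive constants.

We use three standard facts from \cite{cil}.

\smallskip\noindent\emph{Stability} \cite[Section 6]{cil}. If $F[u_j]=G_j(x,u_j)$,
$u_j\to u$ uniformly and $G_j\to G$ locally uniformly, then $F[u]=G(x,u)$.

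\smallskip\noindent\emph{The theorem on sums} \cite[Theorem 3.2]{cil}. Let $u$ and
$-v$ be upper semicontinuous on $\Oms$. Suppose that $u(x)-v(y)-\varphi(x,y)$ has a
local maximum relative to $\Oms^2$ at a point $(x,y)$ near which $\varphi$ is
$C^2$, and put $Q=D^2\varphi(x,y)$. For every $\tau>0$ there are $X,Y\in S(N)$ with
$(D_x\varphi,X)\in\overline J^{2,+}u(x)$, $(-D_y\varphi,Y)\in\overline J^{2,-}v(y)$ and
\begin{equation}\label{sums}
-\big(\tau^{-1}+\|Q\|\big)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le Q+\tau Q^2 .
\end{equation}
For $\varphi=\frac\zeta2|x-y|^2$ and $\tau=1/\zeta$ this is \eqref{mat}.

\smallskip\noindent\emph{Perron's method} (Ishii \cite{i}; \cite[Sections 4 and
7]{cil}). Let $\underline u\le\overline u$ be a continuous subsolution and a
continuous supersolution of \eqref{bvp}. The supremum $U$ of the subsolutions
lying between them is a subsolution, and its lower semicontinuous envelope $U_*$
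is a supersolution.

We recall the argument, to make clear that it needs no monotonicity in $r$. The
upper semicontinuous envelope of $U$ is a subsolution \cite[Lemma 4.2]{cil}, so it
equals $U$. If $U_*$ is not a supersolution, some $C^2$ function $\varphi$ touches
it strictly from below at a point $z$, where $\varphi$ satisfies $F<G$, and also
$B<0$ if $z\in\partial\Om$. Then $\varphi(z)<\overline u(z)$, because
$\overline u$ is a supersolution. For small $\eta>0$, replacing $U$ by
$\max\{U,\varphi+\eta\}$ near $z$ gives a larger admissible subsolution, which is
impossible.

\section{The Strong Comparison Principle}

We allow two different right-hand sides, $G$ and $H$, both continuous on
$\Oms\times\R$.

\begin{thm}\label{scp}
Let $F[u]\le G(x,u)$, $F[v]\ge H(x,v)$ and $u\le v$ on $\Oms$. Suppose that for
some $L\ge0$
\begin{equation}\label{GH}
G(x,u(x))\le H(x,v(x))+L\,(v(x)-u(x))\quad\text{on }\Oms.
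\end{equation}
Then either $u<v$ on $\Oms$, or $u\equiv v$ and $G(x,u(x))=H(x,u(x))$ in $\Om$.
\end{thm}

The proof applies Hopf's barrier to $u-v$ by means of the next lemma. Interior
versions of the lemma are well known, see \cite[Section 3]{a}. The linear term in
the test function is the one used in \cite[Theorem 3.1]{p}.

\begin{lem}\label{diff}
Let $F[u]\le G(x,u)$, $F[v]\ge H(x,v)$, $\varphi\in C^2(\R^N)$, and let
$u-v-\varphi$ attain its maximum over $\Oms$ at $z$. If $z\in\partial\Om$, assume
that $\langle D\varphi(z),n(z)\rangle>\gamma|u(z)-v(z)|$. Then, at $z$,
\[
H(z,v)-G(z,u)\le\M(D^2\varphi)+b|D\varphi|+c|u-v| .
\]
\end{lem}

\begin{proof}
After adding $|x-z|^4$ to $\varphi$, the maximum point is unique. Put $p_0=0$ if
$z\in\Om$. If $z\in\partial\Om$, put
\begin{gather*}
p_0=-\tfrac12\big(f(z,u(z))+f(z,v(z))\big)n(z),\\
\beta=\tfrac12\big(\langle D\varphi(z),n(z)\rangle+f(z,u(z))-f(z,v(z))\big)>0 .
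\end{gather*}
Let $(x_j,y_j)$ maximize over $\Oms^2$ the function
\[
\big[u(x)-\tfrac12\varphi(x)-\langle p_0,x\rangle\big]
-\big[v(y)+\tfrac12\varphi(y)-\langle p_0,y\rangle\big]-\tfrac j2|x-y|^2 .
\]
As usual \cite[Lemma 3.1]{cil}, $x_j,y_j\to z$, $j|x_j-y_j|^2\to0$,
$u(x_j)\to u(z)$ and $v(y_j)\to v(z)$. Set $p_j=p_0+j(x_j-y_j)$. The theorem on
sums, applied to the two brackets, gives $X_j,Y_j$ satisfying \eqref{mat} with
$\zeta=j$, such that
\begin{align*}
\big(p_j+\tfrac12D\varphi(x_j),\,X_j+\tfrac12D^2\varphi(x_j)\big)&\in\overline J^{2,+}u(x_j),\\
\big(p_j-\tfrac12D\varphi(y_j),\,Y_j-\tfrac12D^2\varphi(y_j)\big)&\in\overline J^{2,-}v(y_j).
\end{align*}
For large $j$, the points $x_j,y_j$ can lie on $\partial\Om$ only if $z$ does. In
that case \eqref{ext} gives
\begin{align*}
B\big(x_j,u(x_j),p_j+\tfrac12D\varphi(x_j)\big)&\ge\beta-o(1)>0&&\text{if }x_j\in\partial\Om,\\
B\big(y_j,v(y_j),p_j-\tfrac12D\varphi(y_j)\big)&\le-\beta+o(1)<0&&\text{if }y_j\in\partial\Om.
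\end{align*}
So the inequalities for $F$ hold at both points. With
$E=\M(D^2\varphi)+b|D\varphi|$, they imply by (F2)
\begin{align*}
F(x_j,u(x_j),p_j,X_j)&\le G(x_j,u(x_j))+\tfrac12E(x_j),\\
F(y_j,u(x_j),p_j,Y_j)&\ge H(y_j,v(y_j))-\tfrac12E(y_j)-c|u(x_j)-v(y_j)| .
\end{align*}
By (F3), the second left-hand side exceeds the first by at most $o(1)$. Subtract
and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scp}]
The set $Z=\{u=v\}$ is closed. If $Z=\Oms$, Lemma \ref{diff} with $\varphi=0$ gives
$H(x,u)\le G(x,u)$ in $\Om$, and \eqref{GH} gives the opposite inequality.

Suppose that $\emptyset\ne Z\ne\Oms$. Then some open ball
$\mathcal B\subset\Om\setminus Z$, of center $x_0$ and radius $R$, has a point of
$Z$ on its boundary. Indeed, if $Z\subset\partial\Om$ we take an interior tangent
ball. Otherwise, as $\Om$ is connected, we can take $x_0\in\Om\setminus Z$ with
$R:=\dist(x_0,Z)<\dist(x_0,\partial\Om)$.

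Let $h(x)=e^{-\alpha|x-x_0|^2}-e^{-\alpha R^2}$. For $\alpha$ large and
$R/2\le|x-x_0|\le R$,
\begin{equation}\label{hopf}
\M(-D^2h)+b|Dh|+(c+L)h\le
e^{-\alpha|x-x_0|^2}\big(-aR^2\alpha^2+2(NA+bR)\alpha+c+L\big)<0 .
\end{equation}
Choose $\eta>0$ with $u-v\le-\eta$ for $|x-x_0|\le R/2$, and let $z$ maximize
$u-v+\eta h$ over $\Oms$. This function vanishes on $Z\cap\partial\mathcal B$, so
\[0\le v(z)-u(z)\le\eta h(z).\]
Since $h<1$, and $h<0$ outside $\overline{\mathcal B}$, we have
$R/2<|z-x_0|\le R$. If $z\in\partial\Om$, then $z\in\partial\mathcal B$ and
$n(z)=(z-x_0)/R$, whence $u(z)=v(z)$ and $\langle Dh(z),n(z)\rangle<0$. In every
case Lemma \ref{diff} applies with $\varphi=-\eta h$. Together with \eqref{GH} it
gives, at $z$,
\[
-L\eta h\le H(z,v)-G(z,u)\le\eta\big(\M(-D^2h)+b|Dh|+ch\big),
\]
which contradicts \eqref{hopf}.
\end{proof}

Taking one of the two functions to be zero, we obtain the following.

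\begin{cor}\label{smp}
If $F[v]\ge\lam v$, $v\ge0$ and $v\not\equiv0$, then $v>0$ on $\Oms$. If
$F[u]\le\lam u$, $u\le0$ and $u\not\equiv0$, then $u<0$ on $\Oms$.
\end{cor}

\section{The Maximum Principle}

The next statement is the sliding argument of \cite{bnv}; compare
\cite[Theorem 4.4]{p}.

\begin{prop}\label{slide}
Let $F[u]\le\lam u$ with $u$ positive somewhere, and let $F[v]\ge\mu v$ with $v>0$
on $\Oms$. Then $\mu\le\lam$. If $\mu=\lam$, then $u\equiv tv$ for some $t>0$.
\end{prop}

\begin{proof}
Assume $\lam\le\mu$. The upper semicontinuous function $u^+/v$ attains a maximum
$t>0$ on $\Oms$. Thus $u\le tv$, with equality somewhere, and
$\lam u\le\mu tv+|\lam|(tv-u)$. Theorem \ref{scp}, applied to $u$ and $tv$, gives
$u\equiv tv$ and $\lam=\mu$.
\end{proof}

\section{Regularity up to the boundary}

A function $h$ is \emph{Dini continuous} if
$\int_0^1\sup_{|x-y|\le t}|h(x)-h(y)|\,\frac{dt}t<\infty$.

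\begin{thm}\label{reg}
Let $u\in C(\Oms)$ satisfy $|u|\le K$ and $-K\le F[u]\le K$. Then
\begin{equation}\label{loglip}
|u(x)-u(y)|\le C|x-y|\log\frac1{|x-y|}\qquad\text{for }0<|x-y|\le\tfrac12,
\end{equation}
where $C$ depends only on $K$, $F$, $\gamma$ and $\Om$. If $f(\cdot,1)$ and
$f(\cdot,-1)$ are Dini continuous, then $u$ is Lipschitz continuous on $\Oms$.
\end{thm}

We first observe that homogeneity improves (F3). In particular, hypothesis (F4)
of \cite{p}, which is the bound below with $|x-y|^{1/2}$ in place of $|x-y|$, holds
automatically.

\begin{lem}\label{lipx}
There is $C_1$ such that $|F(y,0,0,X)-F(x,0,0,X)|\le C_1|x-y|\,\|X\|$ for
$|x-y|\le1$.
\end{lem}

\begin{proof}
Let $s=|x-y|>0$. By (F1) we may assume $\|X\|=1/s$. For $\xi,\eta\in\R^N$,
\[
\langle X(\eta+\xi),\eta+\xi\rangle-\langle(X+I)\eta,\eta\rangle
\le|X\xi|^2+\langle X\xi,\xi\rangle\le2s^{-2}|\xi|^2,
\]
so \eqref{mat} holds with $Y=X+I$ and $\zeta=s^{-2}$. By (F2) and (F3),
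$F(y,0,0,X)-F(x,0,0,X)\le NA+\max_{[0,2]}\omega_1=:C_1$. Now exchange $x$ and $y$.
\end{proof}

The proof of the theorem is a recursion for a modulus of continuity of $u$. It is
a discrete analogue of the differential inequalities in \cite{ac,li}. The
regularized boundary term and the choice of $\tau$ in Step 2 are taken from
\cite{bdl}; see also \cite{bp}.

\begin{proof}[Proof of Theorem \ref{reg}]
Extend $f(x,u(x))$ from $\partial\Om$ to a function $k\in C(\R^N)$, by making it
constant along the normals and multiplying by a fixed smooth cut-off. Then
$|k|\le\gamma K$. Set
\begin{gather*}
\sigma(r)=r+\sup_{|x-y|\le r}|k(x)-k(y)|,\\
\ell(r)=\frac1r\max\big\{u(x)-u(y)-k(x)(d(x)-d(y))\;\big|\;x,y\in\Oms,\ |x-y|\le r\big\}\ge0 .
\end{gather*}
We shall prove that, for all $r$ below some $r_0\le\frac12$,
\begin{equation}\label{rec}
\ell(r)\le(1+Cr)\,\ell(2r)+C\sigma(r).
\end{equation}
Here $r_0$ and the constants $C$ depend only on $K,F,\gamma,\Om$.

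Let $L\ge1$ and then $M\ge2$ be constants to be chosen, and let $r\le r_0:=1/M$.
Put $\theta=\ell(2r)+\sigma(r)/r\ge1$. The mollification $k_r$ of $k$ at scale $r$
satisfies $|k_r|\le\gamma K$ and
\begin{equation}\label{moll}
|k_r-k|+r|Dk_r|+r^2\|D^2k_r\|\le C\sigma(r)\le C\theta r .
\end{equation}
Define $\varphi(x,y)=\Phi(|x-y|)+\psi(x,y)$, where
\begin{align*}
\Phi(s)&=\ell(2r)\,s+M\theta\,s(4r-s),\\
\psi(x,y)&=k_r(x)(d(x)-d(y))+L\theta r^2\big(e^{-d(x)/r}+e^{-d(y)/r}\big).
\end{align*}
Since $Mr\le1$, for $0<s\le2r$ we have
\begin{equation}\label{Phi}
0\le\Phi'(s)\le5\theta,\qquad -4\theta/s\le\Phi''=-2M\theta .
\end{equation}
We claim that
\begin{equation}\label{claim}
u(x)-u(y)\le\varphi(x,y)\qquad\text{for }x,y\in\Oms,\ |x-y|\le2r .
\end{equation}
Once $L$ and $M$ are fixed, \eqref{claim} and \eqref{moll} give
$\ell(r)\le\ell(2r)+C\theta r$, which is \eqref{rec}.

The claim is clear if $x=y$. If $|x-y|=2r$, the definition of $\ell(2r)$ and
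\eqref{moll} give $u(x)-u(y)-\varphi(x,y)\le(C-4M)\theta r^2\le0$ for $M$ large. So,
if the claim fails, $u(x)-u(y)-\varphi(x,y)$ has a local maximum relative to $\Oms^2$
at a point with $0<s:=|x-y|<2r$. At that point put $e=(x-y)/s$, $p=D_x\varphi$,
$q=-D_y\varphi$ and $Q=D^2\varphi$. In Steps 1 and 2, $C$ does not depend on $M$.

\smallskip\noindent\emph{Step 1: the boundary.} If $x\in\partial\Om$, then by
\eqref{ext}, \eqref{moll} and \eqref{Phi}
\begin{align*}
B(x,u(x),p)&=k(x)-k_r(x)+(d(x)-d(y))\langle Dk_r(x),n(x)\rangle\\
&\quad+\Phi'(s)\langle e,n(x)\rangle+L\theta r\ \ge\ (L-C)\theta r .
\end{align*}
In the same way, if $y\in\partial\Om$,
\[
B(y,u(y),q)=k(y)-k_r(x)+\Phi'(s)\langle e,n(y)\rangle-L\theta r\le(C-L)\theta r .
\]
These constants $C$ do not depend on $L$, and we fix $L$ larger than both. Then
the inequalities for $F$ hold at $x$ and at $y$.

\smallskip\noindent\emph{Step 2: the equation.} By \eqref{moll} and
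$|d(x)-d(y)|\le Cr$, we have $|D\psi|\le C\theta$ and
$\beta:=\|D^2\psi\|\le C\theta$. Moreover
\[
Q=\begin{pmatrix}P&-P\\-P&P\end{pmatrix}+D^2\psi,\qquad
P=\Phi''\,e\otimes e+\frac{\Phi'(s)}s(I-e\otimes e).
\]
Hence $|p|+|q|\le C\theta$ and $\|Q\|\le\Lambda:=C\theta/s$, by \eqref{Phi}. Take
$X,Y$ from the theorem on sums with $\tau=1/(2\Lambda)$. Then \eqref{sums} gives
$\|X\|\le3\Lambda$ and, for $w=(\xi,\eta)\in\R^{2N}$,
\[
\langle X\xi,\xi\rangle-\langle Y\eta,\eta\rangle\le\langle Qw,w\rangle+\tfrac12|Qw|\,|w| .
\]
The block matrix in $Q$ annihilates the vectors $(\xi,\xi)$, and it multiplies
$(e,-e)$ by $2\Phi''<0$. With these two choices of $w$ we find
\[
X-Y\le3\beta I,\qquad\langle(X-Y)e,e\rangle\le2\Phi''+3\beta .
\]
So $X-Y-3\beta I$ is non-positive, with trace at most $2\Phi''$, and therefore
$\M(X-Y)\le2a\Phi''+3NA\beta$. By Step 1, (F2) and Lemma \ref{lipx},
\begin{align*}
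-2K&\le F(y,u(y),q,Y)-F(x,u(x),p,X)\\
&\le\M(X-Y)+C_1s\|X\|+b(|p|+|q|)+2cK\ \le\ (C-4aM)\theta .
\end{align*}
As $\theta\ge1$, this is false for $M$ large. We have proved \eqref{claim}, and so
\eqref{rec}.

\smallskip\noindent\emph{Step 3: summation.} Let $r_j=2^{-j}r_0$. Since
$\ell(r_0)\le C$ and $\prod_j(1+Cr_j)<\infty$, \eqref{rec} yields
$\ell(r_j)\le C(1+\sum_{i=1}^j\sigma(r_i))$. The function $\sigma$ is non-decreasing,
so, choosing $j$ with $r_{j+1}<|x-y|\le r_j$,
\begin{equation}\label{dini}
|u(x)-u(y)|\le C|x-y|\Big(1+\int_{|x-y|}^1\frac{\sigma(t)}t\,dt\Big).
\end{equation}
For $r_0<|x-y|\le1$ this is trivial. Since $\sigma\le1+2\gamma K$ on $[0,1]$, we get
\eqref{loglip}. In particular $u$ is Dini continuous. If $f(\cdot,\pm1)$ are Dini
continuous too, then so are $f(\cdot,u)=f(\cdot,1)u^++f(\cdot,-1)u^-$ and its
extension $k$. The integral in \eqref{dini} is then bounded, and $u$ is Lipschitz.
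\end{proof}

\section{Existence results}

We can now prove the main theorem.

\begin{thm}[Principal eigenvalues and eigenfunctions]\label{main}
Assume (F1)--(F3), (f1) and (f2). Then $\lams$ is finite, and the following hold.
\begin{itemize}
\item[(i)] Problem \eqref{eig} with $\lam=\lams$ has a solution $\phi^+>0$ on $\Oms$.
\item[(ii)] All subsolutions of \eqref{eig} are non-positive if and only if
$\lam<\lams$.
\item[(iii)] If $F[u]\le\lams u$ and $u$ is positive somewhere, then $u\equiv t\phi^+$
with $t>0$. No eigenvalue other than $\lams$ has a non-negative eigenfunction.
\item[(iv)] $\phi^+$ satisfies \eqref{loglip}. It is Lipschitz on $\Oms$ if
$f(\cdot,\pm1)$ are Dini continuous.
\end{itemize}
The same statements hold for $\lamso$ and an eigenfunction $\phi^-<0$, with signs
reversed and supersolutions in place of subsolutions.
\end{thm}

\begin{proof}
\emph{Step 1: the approximate problem.} For $0<\eps\le1$ consider
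\begin{equation}\label{log}
F[u]=G(u):=-\eps u\log|u| .
\end{equation}
Choose $C_0$ such that $|F(x,w,Dw,D^2w)|\le C_0w$ on $\Oms$ for $w=e^{\pm\gamma d}$,
and put
\[
\Gamma=C_0+\gamma\max_{\Oms}d,\qquad
\underline u=e^{\gamma d-\Gamma/\eps},\qquad\overline u=1/\underline u .
\]
Then $\eps\log\underline u\le-C_0$ and $\eps\log\overline u\ge C_0$. On $\partial\Om$ the
operator $B$ takes the values $(f(x,1)-\gamma)\underline u\le0$ and
$(f(x,1)+\gamma)\overline u\ge0$ on these two functions. So $\underline u\le\overline u$
are a classical subsolution and supersolution of \eqref{log}. Perron's method gives
a subsolution $U$, with
\[e^{-\Gamma/\eps}\le U_*\le U\le e^{\Gamma/\eps},\]
such that $U_*$ is a supersolution.

Let $t=\max_{\Oms}U/U_*\ge1$ and $v=tU_*$. Then $U\le v$, with equality somewhere,
and
\[F[v]\ge G(v)+\eps v\log t .\]
Condition \eqref{GH} holds because $\log t\ge0$ and $G$ is locally Lipschitz on
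$(0,\infty)$. By Theorem \ref{scp} the two right-hand sides coincide, that is,
$t=1$. Thus $U=U_*$ is a continuous solution of \eqref{log}.

\smallskip\noindent\emph{Step 2: the limit.} Put $\phi_\eps=U/\max U$ and
$\lam_\eps=-\eps\log\max U$. Then
\[
F[\phi_\eps]=\lam_\eps\phi_\eps-\eps\phi_\eps\log\phi_\eps,\qquad
0<\phi_\eps\le1=\max\phi_\eps,\qquad|\lam_\eps|\le\Gamma .
\]
Since $|\phi_\eps\log\phi_\eps|\le1$, the functions $\phi_\eps$ are equicontinuous by
Theorem \ref{reg}. Along a sequence $\eps\to0$ we have $\lam_\eps\to\lam_0$ and
$\phi_\eps\to\phi^+$ uniformly. By stability $F[\phi^+]=\lam_0\phi^+$. As $\phi^+\ge0$
and $\max\phi^+=1$, Corollary \ref{smp} shows that $\phi^+>0$ on $\Oms$.

\smallskip\noindent\emph{Step 3: identification.} Let $F[\phi]=\mu\phi$ with
$\phi>0$. Then $\mu\le\lams$ by definition, and $\lams\le\mu$ by Proposition
\ref{slide} with $u=\phi$. Hence $\lam_0=\lams$, which proves (i). With Corollary
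\ref{smp}, this also proves the second assertion of (iii). Proposition \ref{slide}
with $v=\phi^+$ gives the first assertion of (iii) and the ``if'' part of (ii). For
$\lam\ge\lams$, the function $\phi^+$ is a positive subsolution, which completes
(ii). Part (iv) is Theorem \ref{reg}.

Finally, $-F(x,-r,-p,-X)$ and $-f(x,-r)$ satisfy the same hypotheses as $F$ and
$f$; for (F3), note that \eqref{mat} is invariant under $(X,Y)\mapsto(-Y,-X)$.
Applying the above to them gives the statements on $\lamso$.
\end{proof}

In \cite{p} the eigenfunctions are obtained from the inhomogeneous problem. Here
the order is reversed: they serve as barriers in the usual monotone iteration, and
we recover \cite[Theorems 6.5 and 6.8]{p}.

\begin{thm}
Let $g\in C(\Oms)$. If $\lam<\min\{\lams,\lamso\}$, the problem $F[u]=\lam u+g$ has a
solution. If $\lam<\lams$, $g\ge0$ and $g\not\equiv0$, it has exactly one positive
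solution.
\end{thm}

\begin{proof}
For large $K\ge|\lam|$ and any $h\in C(\Oms)$, a subsolution $u$ of $F[u]=h-Ku$ lies
below any supersolution $v$. Otherwise $\varphi=te^{-(\gamma+1)d}$ touches $u-v$ from
above at a point $z$, for some $t>0$. Lemma \ref{diff} then gives
$K\varphi(z)\le C\varphi(z)$, with $C$ independent of $K$ and $t$, which is false for
$K>C$.

For large $t$, the function $\overline u=t\phi^+$ is a supersolution of
$F[u]=\lam u+g$. A subsolution is $u_0=t\phi^-$ in the first case and $u_0=0$ in the
second. Given a continuous subsolution $u_j\le\overline u$, Perron's method and the
comparison just proved yield a solution of
\[F[u_{j+1}]=(K+\lam)u_j+g-Ku_{j+1},\qquad u_j\le u_{j+1}\le\overline u,\]
and this is again a subsolution of $F[u]=\lam u+g$. By Theorem \ref{reg} the
increasing sequence $(u_j)$ converges uniformly, and its limit is a solution.

In the second case the limit is positive by Corollary \ref{smp}. If $u,v$ were
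positive solutions with $t=\max u/v>1$, Theorem \ref{scp} applied to $u$ and $tv$
would give $g\equiv tg$, which is impossible. This proves uniqueness.
\end{proof}

\section{Properties of the principal eigenvalues}

Simplicity is part of Theorem \ref{main}. Isolation follows as in
\cite[Proposition 7.5]{p}.

\begin{prop}
Let $\lam^*=\max\{\lams,\lamso\}$. For some $\delta>0$, the only eigenvalues of
\eqref{eig} in $(-\infty,\lam^*+\delta)$ are $\lams$ and $\lamso$.
\end{prop}

\begin{proof}
By symmetry assume $\lam^*=\lams$. An eigenfunction for any other eigenvalue $\lam$
changes sign, by Theorem \ref{main}(iii), and so $\lam>\lam^*$ by Theorem
\ref{main}(ii). Suppose that such eigenvalues accumulate at $\lam^*$. By Theorem
\ref{reg}, a sequence of normalized eigenfunctions converges uniformly to a solution
$u\not\equiv0$ of $F[u]=\lams u$, and $u$ vanishes at some point of $\Oms$. But $u$ is
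a positive multiple of $\phi^+$ if it is positive somewhere, and otherwise $u<0$ by
Corollary \ref{smp}. This is a contradiction.
\end{proof}

\section{An eigenfunction that is not Lipschitz}

We show that continuity of $f$ is not enough for the Lipschitz bound in Theorem
\ref{main}(iv).

\begin{prop}
In the unit disc $\Om\subset\R^2$ there are $c_0\in C(\Oms)$ and a positive
$\gamma_0\in C(\partial\Om)$ such that, for
\[F(x,r,p,X)=-\tr X+c_0(x)r,\qquad f(x,r)=\gamma_0(x)r,\]
no positive eigenfunction is Lipschitz continuous on $\Oms$.
\end{prop}

\begin{proof}
In polar coordinates, let
\[h=\sum_{j\ge2}\frac{\rho^j\sin j\vartheta}{j^2\log j}.\]
This function is harmonic in $\Om$ and continuous on $\Oms$. A series
$\sum b_j\sin j\vartheta$ with $b_j$ decreasing and $jb_j\to0$ converges uniformly
\cite[Chapter V, Theorem 1.3]{z}. So the series for $\rho\,\partial_\rho h$ converges
uniformly on $\partial\Om$, hence on $\Oms$ by the maximum principle. On the other hand
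\[
\partial_\vartheta h(\rho,0)=\sum_{j\ge2}\frac{\rho^j}{j\log j}\to\infty
\qquad\text{as }\rho\uparrow1,
\]
so $h$ is not Lipschitz.

For large $K$, the function $\phi=K(2-\rho^2)+h$ is positive on $\Oms$, and
$\partial_\rho\phi<0$ on $\partial\Om$. Put $c_0=-4K/\phi$ and
$\gamma_0=-\partial_\rho\phi/\phi$. Then $-\Delta\phi+c_0\phi=0$ in $\Om$ and
$\partial_\rho\phi+\gamma_0\phi=0$ on $\partial\Om$. If $\phi-\varphi$ has a local maximum
(minimum) at a boundary point, then $\partial_\rho\varphi\le\partial_\rho\phi$
(respectively $\ge$) there. Hence $F[\phi]=0$ in the viscosity sense. By Theorem
\ref{main}(iii), $\lams=0$ and every positive eigenfunction is a multiple of $\phi$.
\end{proof}

\begin{rem}
This pair $F,f$ satisfies all the hypotheses of \cite{p}, including (F4) and the
monotonicity (f3) of $f$ in $r$. In the proof of \cite[Theorem 5.1]{p}, a parameter
$\delta$ is chosen small in terms of the distance between two maximum points, which
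themselves depend on $\delta$. That step is not needed when $f\equiv0$, and a
different argument is given in \cite{bp} for Lipschitz boundary data.
\end{rem}

\end{document}
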